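\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Imm}{\mathbb{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sgn}{sign}

\title{A short proof of injectivity for the geodesic X-ray transform with a $GL(n,\mathbb{C})$-connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Monard and Paternain on injectivity and inversion of geodesic ray transforms with a non-unitary connection on a simple surface. The proof gives injectivity for every $C^1$ connection, with no smallness or genericity assumption. For smooth connections this was obtained by Paternain and Salo from a loop group factorization and the unitary case. We use neither. The obstruction to injectivity is a finite-dimensional space, and a scalar first integral which vanishes over a prescribed point acts bijectively on it. This forces the space to be zero.
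\end{abstract}

\section{Introduction}

The subject of this note is the recovery of a vector-valued function on a surface from its integrals along geodesics, weighted by parallel transport.

Let $(M,g)$ be a smooth, compact, oriented Riemannian surface with strictly convex boundary. Write $SM$ for its unit circle bundle, $\varphi_t$ for the geodesic flow, $X$ for the generator of the flow, and $\partial_+(SM)$, $\partial_-(SM)$ for the closed sets of incoming and outgoing unit vectors at $\partial M$. We always assume that $M$ is {\it non-trapping}: the geodesic through $z=(x,v)\in SM$ leaves $M$ at a finite time $\tau(z)$. Such a surface is {\it simple} if it has no conjugate points.

A $GL(n,\Cm)$-connection is an $n\times n$ matrix $A$ of complex 1-forms. We take it to be of class $C^1$, and we view 1-forms as functions on $SM$. Parallel transport is the solution $E(z,t)$ of $\partial_tE+A(\varphi_tz)E=0$ with $E(z,0)=\Imm_n$. For $\sigma:SM\to\Cm^n$, set
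\[
u_A^\sigma(z):=\int_0^{\tau(z)}E(z,t)^{-1}\sigma(\varphi_tz)\,dt,\qquad I_A\sigma:=u_A^\sigma|_{\partial_+(SM)}.
\]
The restriction of the X-ray transform $I_A$ to functions on $M$ is denoted $I_{A,0}$.

Injectivity of $I_{A,0}$ was proved by Eskin \cite{E} in the Euclidean plane, and by Paternain, Salo and Uhlmann \cite{PSU12} for unitary connections on simple surfaces. Monard and Paternain \cite{MP} treated non-unitary $C^1$ connections by extending the reconstruction formulas of \cite{PU04,K}. Their main conclusion \cite[Theorem 5]{MP} gives an exact inversion for flat connections in constant curvature, and a Neumann series near that case. Under a hypothesis on the metric, it also gives injectivity for the connections $\lambda A$ with $\lambda\in\Cm$ outside a discrete set. They asked whether injectivity always holds on a simple surface.

For smooth connections, Paternain and Salo \cite{PS} showed that it does, even with a Higgs field. They use a factorization theorem for loop groups to reduce to the unitary theorem of \cite{PSU12}. That theorem rests on a regularity result for the transport equation, a Pestov identity with connection and Higgs field, and scalar holomorphic integrating factors. The later work known to us follows this route or builds on it \cite{BP,JKR,EG}.

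Of these ingredients we keep only the scalar integrating factors. We show that the failure of injectivity is measured by a space $\cN$ of functions on $SM$ which embeds in an eigenspace of a compact operator, so that $\dim\cN<\infty$. From the angular momentum about a point $x$ we build a scalar first integral $\beta$ which vanishes on the fiber over $x$. Multiplying by $\beta$ and truncating the Fourier series is an injective map of $\cN$ to itself, so it is onto. Hence every element of $\cN$ vanishes over $x$. Since $x$ is arbitrary, $\cN=0$.

Letting holomorphic functions act on a finite-dimensional cohomology group is a classical device in several complex variables, see for instance \cite{L}. The interpretation of fiberwise holomorphic first integrals as holomorphic functions on a complex surface is developed in \cite{BP}. We use no result from either source.

\section{Main results}\label{sec:main}

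Let $V$ generate the rotation of the fibers $S_x$ of $SM$, and put $X_\perp:=[X,V]$ and
\[
D:=X+A,\qquad D_\perp:=[D,V]=X_\perp-VA.
\]
A function on $SM$ has a Fourier expansion $u=\sum_ku_k$ with $Vu_k=iku_k$. The fiber average is $\pi_0u:=u_0$, and the fiberwise Hilbert transform is $Hu:=-i\sum_k\sgn(k)u_k$, where $\sgn(0)=0$. Functions are $\Cm^n$-valued unless stated otherwise, and $C_0^k(M)$ consists of the $C^k$ functions which vanish on $\partial M$. For $f$ defined on $M$, set
\[
I_{A,\perp}f:=I_A(D_\perp f),\qquad W_Af:=\pi_0D_\perp u_A^f,\qquad W_{A,\perp}f:=\pi_0u_A^{D_\perp f}.
\]
These make sense for $f$ in $H^1_0(M)$, $L^2(M)$ and $C^1(M)$ respectively, with $W_Af$ a priori a distribution in the interior of $M$.

We also need two boundary operators from \cite{MP}. For $z\in\partial_+(SM)$ let $\alpha(z):=\varphi_{\tau(z)}z$. The operator $Q_{A,-}$ extends a function $h$ from $\partial_+(SM)$ to $\partial(SM)$, and $B_{A,+}$ goes the other way:
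\begin{align*}
Q_{A,-}h(\alpha(z))&:=-E(z,\tau(z))\,h(z),\\
B_{A,+}u(z)&:=u(z)+E(z,\tau(z))^{-1}u(\alpha(z)).
\end{align*}
The formal adjoints in the next statement are written out in \eqref{eq:adjoints}.

\begin{theorem}\label{thm:Fred}
On a non-trapping surface with strictly convex boundary, the following identities hold in the interior of $M$:
\begin{align}
f+W_A^2f&=\frac1{8\pi}I^*_{-A^*,\perp}B_{A,+}HQ_{A,-}I_{A,0}f, & f&\in C^\infty(M),\label{eq:F0}\\
f+W_{A,\perp}^2f&=-\frac1{8\pi}I^*_{-A^*,0}B_{A,+}HQ_{A,-}I_{A,\perp}f, & f&\in C_0^\infty(M).\label{eq:F1}
\end{align}
\end{theorem}

Now let $M$ be simple, with Gaussian curvature $\kappa$ and diameter $\tau_\infty$. Let $b(z,t)$ solve the Jacobi equation $\ddot b+\kappa(\varphi_tz)b=0$ with $b(z,0)=0$ and $\dot b(z,0)=1$. As there are no conjugate points, we can fix $C_1,C_2>0$ such that $C_1t\le b(z,t)\le C_2t$ for $0\le t\le\tau(z)$. Let $F_A:=dA+A\wedge A$ and $\alpha_A:=\sup_{SM}\|(A+A^*)/2\|$, where matrices carry the operator norm. Define
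\[
\delta:=e^{\alpha_A\tau_\infty}\left(\frac{\Vol M}{2\pi}\right)^{\frac12}\left(\frac{C_2^2\tau_\infty^2}{4C_1^3}\|\star F_A\|_\infty^2+\frac{C_2^6\tau_\infty^4}{288\,C_1^5}\|d\kappa\|_\infty^2\right)^{\frac12}.
\]
This number is the same for $A$ and $-A^*$, because $F_{-A^*}=-F_A^*$.

\begin{theorem}\label{thm:estimate}
On a simple surface, the restriction of $W_{A,\perp}$ to $C_0^1(M)$ extends to a compact operator $K_A$ on $L^2(M)$, and $W_A=K_{-A^*}^*$. Both operators have norm at most $\delta$.
\end{theorem}

Write $R_0$ and $R_\perp$ for the right-hand sides of \eqref{eq:F0} and \eqref{eq:F1}. They are computed from the data alone. The main theorem is the following.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be simple and let $A$ be any $C^1$ connection.
\begin{itemize}
\item[$(i)$] If $d\kappa=0$ and $F_A=0$, then $W_A=K_A=0$, and \eqref{eq:F0}, \eqref{eq:F1} are the exact inversion formulas $f=R_0$ and $f=R_\perp$.
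\item[$(ii)$] If $\delta<1$, then for $f\in C^\infty(M)$ and for $f\in C_0^\infty(M)$ respectively,
\[
f=\sum_{j\ge0}(-W_A^2)^jR_0,\qquad f=\sum_{j\ge0}(-K_A^2)^j\big(R_\perp-(W_{A,\perp}-K_A)e\big),
\]
with convergence in $L^2(M)$. Here $e\in C^1(M)$ is any function with boundary value $\frac12\pi_0Q_{A,-}I_{A,\perp}f$.
\item[$(iii)$] In all cases, $I_{A,0}$ is injective on $L^2(M)$ and $I_{A,\perp}$ is injective on $H_0^1(M)$.
\end{itemize}
\end{theorem}

Theorem \ref{thm:Fred} is \cite[Theorem 1]{MP}. Theorem \ref{thm:estimate} contains \cite[Theorem 4]{MP}, with constants which are smaller and independent of $n$. Theorem \ref{thm:main}, applied to $A$, to $-A^*$ and to their multiples, contains all of \cite[Theorem 5]{MP}. Part $(iii)$ of that theorem assumes that $Id+W_0^2$ is injective and excludes a discrete set of multiples; both restrictions are removed here. For smooth $A$ and $f$, our part $(iii)$ is due to \cite{PS}. We do not treat Higgs fields, nor the range characterization of \cite{MP}.

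\begin{remark}
In \cite{MP} one symbol denotes both $W_{A,\perp}$ and $K_A$. We separate them because they need not agree on functions with non-zero boundary values, and $W_{A,\perp}f$ may be such a function. The term containing $e$ accounts for the difference.
\end{remark}

\noindent{\bf Outline.} Section \ref{sec:prelim} introduces a Green operator for $D$. In Section \ref{sec:inversion}, one identity for this operator gives both formulas of Theorem \ref{thm:Fred}, and one computation in polar coordinates gives Theorem \ref{thm:estimate}. That section shortens the approach of \cite{PU04,MP}: it needs no decomposition of the data space and no separate study of the kernel of $W_A$. Section \ref{sec:inj} contains the new injectivity argument, which replaces the analytic perturbation theory of \cite{MP}. A point of regularity at the boundary is checked in the appendix.

\section{Preliminaries}\label{sec:prelim}

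\subsection{Setting and notation}

\noindent{\bf Geometry.} We use the following standard facts, see \cite[Chapter 3]{PSU23}. The surface $M$ is a disk. The function $\tau$ is continuous on $SM$ and smooth away from $S(\partial M)$. Santal\'o's formula reads
\[
\int_{SM}u=\int_{\partial_+(SM)}\int_0^{\tau(z)}u(\varphi_tz)\,dt\,d\mu(z),
\]
where $d\mu$ is $|\langle\nu,v\rangle|$ times the area form and $\nu$ is the unit normal. If $M$ is simple, then geodesics minimize length, and for each interior point $x$ the map $\exp_x$ is a diffeomorphism from a star-shaped domain onto $M$. In positively oriented polar coordinates about $x$ we then have $g=dr^2+b^2d\vartheta^2$, with $b$ as in Section \ref{sec:main}.

\medskip
\noindent{\bf Fourier modes.} Since $[V,D]=-D_\perp$ and $[V,D_\perp]=D$, the operators $\mu_\pm:=\frac12(D\pm iD_\perp)$ send mode $k$ to mode $k\pm1$. Substituting $D=\mu_++\mu_-$ and $D_\perp=-i(\mu_+-\mu_-)$ and comparing modes gives the identities of \cite{PU05,PSU12,MP}:
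\begin{equation}\label{eq:comm}
[H,D]=\pi_0D_\perp+D_\perp\pi_0,\qquad\pi_0D_\perp H=\pi_0D,\qquad HD_\perp\pi_0=-D\pi_0.
\end{equation}
A function is even (odd) in $v$ exactly when it has only even (odd) modes. It is {\it holomorphic} if it has no negative modes.

\medskip
\noindent{\bf Duality.} A prime marks an object built from the connection $-A^*$. The formal adjoints of $D$ and $D_\perp$ are $-D'$ and $-D'_\perp$, and $E'=(E^*)^{-1}$. For $h$ defined on $\partial_+(SM)$, put $h_{\psi,A}(\varphi_tz):=E(z,t)h(z)$. Santal\'o's formula gives $(h,I_{-A^*}\sigma)_{L^2(d\mu)}=(h_{\psi,A},\sigma)_{L^2(SM)}$, so that
\begin{equation}\label{eq:adjoints}
I^*_{-A^*,0}h=2\pi\,\pi_0h_{\psi,A},\qquad I^*_{-A^*,\perp}h=-2\pi\,\pi_0D_\perp h_{\psi,A}.
\end{equation}

\subsection{The Green operator}

For $z\in\partial_+(SM)$ and $0\le s\le\tau(z)$, define
\begin{equation}\label{eq:G}
G\sigma(\varphi_sz):=\frac12\int_0^{\tau(z)}\sgn(t-s)\,E(z,s)E(z,t)^{-1}\sigma(\varphi_tz)\,dt.
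\end{equation}

\begin{lemma}\label{lem:G}
The operator $G$ has the following properties.
\begin{itemize}
\item[$(a)$] If $\sigma$ is continuous, then $DG\sigma=-\sigma$ and $G\sigma|_{\partial(SM)}=\frac12Q_{A,-}I_A\sigma$.
\item[$(b)$] If $u$ and $Du$ are continuous on $SM$, then $u+GDu=\frac12(B_{A,+}u)_{\psi,A}$.
\item[$(c)$] $G$ is bounded on $L^2(SM)$, and $G^*=-G'$.
\item[$(d)$] $G$ reverses parity. Moreover $W_Af=\pi_0D_\perp Gf$ and $W_{A,\perp}f=\pi_0GD_\perp f$.
\item[$(e)$] $G$ maps $C^1(SM)$ to itself.
\end{itemize}
\end{lemma}

\begin{proof}
Along a geodesic, $E^{-1}DE=d/ds$. So $(a)$ and $(b)$ are the fundamental theorem of calculus. The kernel in \eqref{eq:G} is bounded. Exchanging $s$ with $t$ and taking the conjugate transpose turns it into minus the kernel of $G'$. With Santal\'o's formula, this proves $(c)$.

Reversing a geodesic changes the sign of $\sgn(t-s)$ and does not affect the parallel transport between two of its points. Hence $G$ reverses parity. The map $\sigma\mapsto u_A^\sigma-G\sigma$ is given by \eqref{eq:G} without the factor $\sgn(t-s)$, so it preserves parity. Since $D_\perp$ reverses parity and $\pi_0$ annihilates odd functions, this map does not contribute to $W_A$ or $W_{A,\perp}$. This proves $(d)$. For $(e)$, see the appendix.
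\end{proof}

\section{Inversion formulas and the error operators}\label{sec:inversion}

\subsection{One identity for both transforms - proof of Theorem \ref{thm:Fred}}

\begin{proof}[Proof of Theorem \ref{thm:Fred}]
Let $\sigma\in C^1(SM)$ and $u:=HG\sigma$. By \eqref{eq:comm},
\[
Du=-H\sigma-(\pi_0D_\perp+D_\perp\pi_0)G\sigma.
\]
Both $u$ and $Du$ are continuous, because $G\sigma\in C^1$ and $H$ maps $C^1$ to $C^0$. Parts $(a)$ and $(b)$ of Lemma \ref{lem:G} therefore give
\begin{equation}\label{eq:master}
HG\sigma-GH\sigma-G(\pi_0D_\perp+D_\perp\pi_0)G\sigma=\tfrac14\big(B_{A,+}HQ_{A,-}I_A\sigma\big)_{\psi,A}.
\end{equation}

Take $\sigma=f\in C^\infty(M)$. Then $Hf=0$ and $Gf$ is odd, so the left side is $HGf-GW_Af$. Applying $\pi_0D_\perp$ turns it into $\pi_0DGf-W_A^2f=-f-W_A^2f$. By \eqref{eq:adjoints}, this is \eqref{eq:F0}.

Take $\sigma=D_\perp f$ with $f\in C_0^\infty(M)$. Then $G\sigma$ is even, and $-GH\sigma=GDf=-f$ by \eqref{eq:comm} and Lemma \ref{lem:G}$(b)$. So the left side is $HG\sigma-f-GD_\perp W_{A,\perp}f$. Applying $\pi_0$ turns it into $-f-W_{A,\perp}^2f$. By \eqref{eq:adjoints}, this is \eqref{eq:F1}.
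\end{proof}

\subsection{The kernel in polar coordinates - proof of Theorem \ref{thm:estimate}}

The kernel below is the one found in \cite{MP}. We derive it in the radial gauge.

\begin{proof}[Proof of Theorem \ref{thm:estimate}]
Take polar coordinates about an interior point $x$. Let $E=E(r,\vartheta)$ be parallel transport along the rays from $x$, and put $\nabla:=d+A$ and $\Gamma:=E^{-1}\nabla_\vartheta E$. Since $\nabla_rE=0$, we have $\partial_r\Gamma=E^{-1}[\nabla_r,\nabla_\vartheta]E$. (The mixed derivative of $E$ exists and is continuous, because $\partial_rE=-A(\partial_r)E$ is $C^1$.) Differentiating the Jacobi equation gives $\partial_r^2b_\vartheta+\kappa b_\vartheta=-\kappa_\vartheta b$. Both equations have zero initial data. So along the ray with initial vector $z$,
\begin{equation}\label{eq:Gamma}
\Gamma(r)=\int_0^rb\,E^{-1}(\star F_A)E\,ds,\qquad b_\vartheta(r)=-\int_0^rb(\varphi_sz,r-s)\,\kappa_\vartheta(s)b(s)\,ds.
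\end{equation}
Parallel transport over a length $\ell$, in either direction, has norm at most $e^{\alpha_A\ell}$. Also $|\kappa_\vartheta|\le\|d\kappa\|_\infty b$. Hence
\begin{equation}\label{eq:bounds}
\|\Gamma E^{-1}\|\le\tfrac12C_2e^{\alpha_Ar}\|\star F_A\|_\infty r^2,\qquad|b_\vartheta|\le\tfrac1{12}C_2^3\|d\kappa\|_\infty r^4.
\end{equation}

Let $f\in C_0^1(M)$. At the unit vector $\partial_r$, the function $D_\perp f=-VDf$ equals $-b^{-1}\nabla_\vartheta f$. Therefore
\begin{align}
W_{A,\perp}f(x)&=-\frac1{2\pi}\iint\frac1b(\partial_\vartheta+\Gamma)(E^{-1}f)\,d\vartheta\,dr\notag\\
&=\int_Mk(x,y)f(y)\,dM_y,\qquad k:=-\frac1{2\pi}\Big(\frac{b_\vartheta}{b^3}+\frac{\Gamma}{b^2}\Big)E^{-1}.\label{eq:kernel}
\end{align}
Here we used $dM=b\,dr\,d\vartheta$, and integrated by parts in $\vartheta$ for each fixed $r$. There are no boundary terms because $f|_{\partial M}=0$. By \eqref{eq:bounds},
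\[
\iint_{M\times M}\|k\|^2\le\frac{\Vol M}{2\pi}\,e^{2\alpha_A\tau_\infty}\int_0^{\tau_\infty}\frac{2}{(C_1r)^3}\Big(\frac{C_2^2r^4}{4}\|\star F_A\|_\infty^2+\frac{C_2^6r^8}{144}\|d\kappa\|_\infty^2\Big)dr=\delta^2.
\]
So $k$ defines a Hilbert--Schmidt operator $K_A$ with operator norm at most $\delta$. Finally, for $f\in L^2(M)$ and $\chi$ smooth and supported in the interior of $M$, parts $(c)$ and $(d)$ of Lemma \ref{lem:G} give
\[
(W_Af,\chi)=-(Gf,D'_\perp\chi)=(f,G'D'_\perp\chi)=(f,K_{-A^*}\chi),
\]
with all pairings taken over $SM$. Thus $W_A=K^*_{-A^*}$.
\end{proof}

\subsection{Inversion - proof of Theorem \ref{thm:main}(i) and (ii)}

\begin{proof}[Proof of Theorem \ref{thm:main}$(i)$ and $(ii)$]
In case $(i)$ we have $\delta=0$, so the claim follows from Theorems \ref{thm:Fred} and \ref{thm:estimate}. In case $(ii)$, the first series is the Neumann series for \eqref{eq:F0}. For the second, let $f\in C_0^\infty(M)$. By Lemma \ref{lem:G}, the function $K_Af=\pi_0GD_\perp f$ is $C^1$ and has the same boundary value as $e$. So $W_{A,\perp}$ and $K_A$ agree on $K_Af-e$, and \eqref{eq:F1} becomes
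\begin{equation}\label{eq:F2}
(Id+K_A^2)f=R_\perp-(W_{A,\perp}-K_A)e.
\end{equation}
Since $\|K_A\|<1$, this too is solved by its Neumann series.
\end{proof}

\begin{remark}
The generic statement \cite[Theorem 5$(iii)$]{MP} can already be read off at this point. If $A_\lambda$ is holomorphic in $\lambda$ with values in $C^1$, then $E^{\pm1}$ and $F_{A_\lambda}$ are holomorphic with values in $C^0$. By \eqref{eq:Gamma} and \eqref{eq:kernel}, $k$ is then holomorphic with values in $L^\infty(M\times M)$. So $K_{A_\lambda}$ and $W_{A_\lambda}=K^*_{-A_\lambda^*}$ are holomorphic families, which is \cite[Theorem 3]{MP}. If $Id+W_0^2$ is injective, then it and its adjoint $Id+K_0^2$ are invertible. The analytic Fredholm theorem then applies to \eqref{eq:F0} and \eqref{eq:F2} for the families $\lambda A$ and $-\lambda A^*$; when the data vanish one takes $e=0$. We do not use this below.
\end{remark}

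\section{Injectivity}\label{sec:inj}

In this section $(M,g)$ is simple. Fix a smooth unit vector field on $M$, let $\theta$ be the angle measured from it, and put $q:=e^{i\theta}$. The scalar function $\omega:=q^{-1}Xq$ has only the modes $\pm1$, so it is a smooth 1-form.

\subsection{A first integral which vanishes on one fiber}

The only result on ray transforms which we quote is the existence of scalar holomorphic integrating factors. It goes back to \cite{SU}, and follows from the surjectivity of the adjoint of the scalar transform without attenuation \cite{PU05}.

\begin{theorem}[{\cite[Theorem 4.1]{PSU12}}]\label{thm:HIF}
If $a$ is a smooth complex scalar 1-form on a simple surface, then $Xh=-a$ has a holomorphic solution $h\in C^\infty(SM,\Cm)$.
\end{theorem}

Since $a$ is odd, we may replace $h$ by its even part. Then $e^h$ and $e^{-h}$ are smooth, even and holomorphic.

\begin{lemma}\label{lem:beta}
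Let $x$ be an interior point of $M$. There are an even holomorphic $h\in C^\infty(SM,\Cm)$, and a function $c\in C^\infty(M,\Cm)$ which vanishes at $x$ and nowhere else, such that
\[
\beta:=e^h(c+\bar c\,q^2)\qquad\text{satisfies}\qquad X\beta=0.
\]
\end{lemma}

\begin{proof}
Take normal coordinates $y$ and polar coordinates $(r,\vartheta)$ about $x$. The vector field $\partial_\vartheta=y_1\partial_2-y_2\partial_1$ is smooth on $M$ and vanishes exactly at $x$. Let $p:=\langle\partial_\vartheta,\cdot\rangle=b^2d\vartheta$ be the angular momentum. It is a real 1-form, so $p=c\bar q+\bar cq$ with $c$ smooth and vanishing exactly at $x$. Geodesics satisfy the Euler--Lagrange equation $\frac d{dt}(b^2\dot\vartheta)=bb_\vartheta\dot\vartheta^2$, which says that
\[
Xp=ap,\qquad a:=\frac{b_\vartheta}{b^3}\,p.
\]
We check that the 1-form $a$ is smooth across $x$. We have $b=rJ$, where $J(y):=\sqrt{\det g_{ij}(y)}$ is smooth and positive. Integrating the Jacobi equation twice gives
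\[
b=r+r^3m,\qquad m(y):=-\int_0^1s(1-s)\,(\kappa J)(sy)\,ds.
\]
So $b_\vartheta/b^3=(\partial_\vartheta m)/J^3$ is smooth. Now $X(qp)=(a+\omega)qp$ on $SM$. Theorem \ref{thm:HIF} provides $h$ with $Xh=-(a+\omega)$, and then $\beta=e^hqp$ is a first integral.
\end{proof}

In the Euclidean disk with $x=0$ one can take $h=0$, and $\beta$ is a constant multiple of the familiar first integral $\zeta-\bar\zeta e^{2i\theta}$, where $\zeta=y_1+iy_2$.

\subsection{A vanishing result - proof of Theorem \ref{thm:main}(iii)}

From now on, functions in $L^2(SM)$ are extended by zero to a larger surface before they are differentiated. Thus $Du$ and $D_\perp u$ are the distributions given by
\[
(Du,\chi)=-(u,D'\chi),\qquad(D_\perp u,\chi)=-(u,D'_\perp\chi),\qquad\chi\in C^1(SM),
\]
with no boundary condition on $\chi$. On $H_0^1(M)$ these agree with the usual derivatives. Let $\Pi u:=\sum_{k\le0}u_k$. This is an orthogonal projection in each $L^2(S_y)$.

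\begin{proposition}\label{prop:vanish}
If $u\in L^2(SM)$ is even and $Du$ has no negative modes, then $\Pi u=0$.
\end{proposition}

\begin{proof}
Let $\cE$ be the space of all such $u$, and let $\cN:=\Pi\cE$. For $u\in\cE$, the function $u-\Pi u$ has only modes $k\ge2$, so it lies in $\cE$. Hence $\cN\subset\cE$. We must show that $\cN=0$.

\smallskip
\noindent{\bf The space $\cN$ is finite-dimensional.} Let $w\in\cN$. The distribution $Dw$ is odd, and has no negative modes and no modes above $1$. So $Dw=\mu_+w_0$, that is, $D(2w-w_0)=iD_\perp w_0$. Testing against $\chi=G'\sigma$ gives
\[
(2w-w_0,\sigma)=-i\,(w_0,D'_\perp G'\sigma),\qquad\sigma\in C^1(SM).
\]
In particular $w_0$ determines $w$. For $\sigma=f\in C^1(M)$ the identity reads
\[
(w_0,f)=-i\,(w_0,W_{-A^*}f)=-i\,(K_Aw_0,f).
\]
So $w\mapsto w_0$ embeds $\cN$ in $\ker(Id+iK_A)$, which is finite-dimensional because $K_A$ is compact.

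\smallskip
\noindent{\bf Each interior point gives a bijection of $\cN$.} Fix an interior point $x$, take $\beta$ from Lemma \ref{lem:beta}, and let $u\in\cE$. Since $X\beta=0$, we have $(D(\beta u),\chi)=(Du,\bar\beta\chi)$. If $\chi$ is smooth and has only negative modes, then the same holds for $\bar\beta\chi$, and the pairing vanishes. As $\beta$ is even, it follows that $\beta u\in\cE$. Therefore
\[
Tw:=\Pi(\beta w)
\]
maps $\cN$ to itself.

Suppose that $Tw=0$. Then $\beta w$ has only positive modes, and so does $e^{-h}\beta w=(c+\bar cq^2)w$. This means that
\[
c\,w_k+\bar c\,q^2w_{k-2}=0\qquad\text{for all }k\le0.
\]
Since $c\ne0$ away from $x$, we get $\|w_0\|=\|w_{-2}\|=\|w_{-4}\|=\cdots$ in $L^2(SM)$. The squares of these numbers add up to $\|w\|^2<\infty$, so $w=0$. Thus $T$ is injective, and by the first step it is onto.

\smallskip
\noindent{\bf Conclusion.} Let $w\in\cN$. Given an interior point $x$, write $w=\Pi(\beta\tilde w)$ with $\tilde w\in\cN$. Over the ball $B_\varepsilon(x)$ we have $|\beta|\le C\varepsilon$, because $c(x)=0$. Hence
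\[
\frac1{\varepsilon^2}\int_{B_\varepsilon(x)}\|w\|^2_{L^2(S_y)}\,dM_y\le C^2\int_{B_\varepsilon(x)}\|\tilde w\|^2_{L^2(S_y)}\,dM_y\longrightarrow0\qquad(\varepsilon\to0).
\]
The left side thus tends to zero at every interior point $x$. By the Lebesgue differentiation theorem, $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(iii)$]
Suppose that $\sigma\in L^2(SM)$ and $I_A\sigma=0$, and put $u:=G\sigma\in L^2(SM)$. On almost every geodesic, $u$ is absolutely continuous, solves $Du=-\sigma$, and vanishes at both ends. Integrating by parts along geodesics and using Santal\'o's formula, we get $Du=-\sigma$ in the sense of this subsection. Note that $\bar u$ and $\bar\sigma$ satisfy the same equation for the connection $\bar A$.

\smallskip
\noindent{\bf Injectivity of $I_{A,0}$.} Let $\sigma=f\in L^2(M)$. Then $u$ is odd, $qu$ is even, and
\[
(X+A-\omega\Imm_n)(qu)=-qf
\]
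has only the mode $1$. Proposition \ref{prop:vanish} for the connection $A-\omega\Imm_n$ gives $u_k=0$ for $k<0$. The same argument for $\bar u$ gives $u_k=0$ for $k>0$. As $u$ is odd, $u=0$, and so $f=0$.

\smallskip
\noindent{\bf Injectivity of $I_{A,\perp}$.} Let $\sigma=D_\perp f$ with $f\in H_0^1(M)$. Then $u$ is even, and
\[
D(u+if)=i(D+iD_\perp)f=2i\mu_+f
\]
has only the mode $1$. Proposition \ref{prop:vanish} gives $u_0+if=0$. The same argument for $\bar u$ gives $\overline{u_0}+i\bar f=0$, that is, $u_0-if=0$. Hence $f=0$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:G}(e)}

For $A=0$ and smooth $\sigma$, the corresponding statement is in \cite[Lemma 2.3]{SU} and \cite[Lemma 4.2]{PSU12}.

\begin{proof}[Proof of Lemma \ref{lem:G}$(e)$]
Embed $M$ in a closed surface, and extend $A$ and $\sigma$ in a $C^1$ way. Put $t_\pm(x,v):=\pm\tau(x,\pm v)$ and $\Psi(z,t):=\int_0^tE(z,s)^{-1}\sigma(\varphi_sz)\,ds$. Then $\Psi$ and $\partial_t\Psi$ are $C^1$, and
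\[
2G\sigma(z)=\Psi(z,t_+(z))+\Psi(z,t_-(z)).
\]
So $G\sigma$ is continuous on $SM$ and $C^1$ away from $S(\partial M)$. It remains to show that its differential extends continuously near each $z_0\in S(\partial M)$.

Let $\rho$ be a defining function of $\partial M$. By strict convexity, $t\mapsto\rho(\varphi_tz_0)$ vanishes to order exactly two at $t=0$. By the Malgrange preparation theorem \cite[Theorem 7.5.5]{H}, near $(z_0,0)$ the function $\rho(\varphi_tz)$ is a non-vanishing multiple of $(t-\xi(z))^2-\Delta(z)$, with $\xi$ and $\Delta$ smooth. For $z\in SM\setminus S(\partial M)$ close to $z_0$, the numbers $t_-<t_+$ are the two roots of this polynomial. Hence $t_\pm=\xi\pm\sqrt\Delta$, and
\[
2\,d(G\sigma)=\sum_\pm\big(d_z\Psi+\partial_t\Psi\,d\xi\big)(z,t_\pm)+\frac{\partial_t\Psi(z,t_+)-\partial_t\Psi(z,t_-)}{t_+-t_-}\,d\Delta.
\]
The quotient is the mean of the continuous function $\partial_t^2\Psi(z,\cdot)$ over $[t_-,t_+]$. So every term extends continuously to $S(\partial M)$.
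\end{proof}

\end{document}
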